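\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{hyperref}
\usepackage{chngcntr}

\newcommand{\mf}{\mathfrak}
\newcommand{\length}{\ell}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\edim}{\operatorname{edim}}
\newcommand{\Id}{\operatorname{Id}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Hilbert functions of flat local extensions]
{Hilbert functions of flat local extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that a flat local homomorphism cannot lower any value of the Hilbert function
if its closed fiber has embedding codimension at most two or is a strict complete intersection.
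For an arbitrary fiber, the same inequality holds up to a factor depending only on the embedding codimension.
\end{abstract}

\maketitle

\section{Introduction}

Let $(R,\mf m)\to(S,\mf n)$ be a flat local homomorphism of Noetherian local rings, and let $d$ be the
dimension of its closed fiber $F=S/\mf mS$. In 1960, Christer Lech (\cite{Lech1}) asked whether the multiplicity
of $S$ is at least that of $R$, and four years later (\cite{Lech2}) he took up the corresponding question for
Hilbert functions. Write $H_R(t)=\length(\mf m^t/\mf m^{t+1})$, and define the \emph{sum transforms} of this function by
$H_R^{(0)}=H_R$ and $H_R^{(i+1)}(t)=\sum_{j\leq t}H_R^{(i)}(j)$. The Lech--Hironaka problem is to decide for which
$i\geq 0$ one has
\begin{equation}\tag{$L_i$}
H_R^{(d+i)}(t)\leq H_S^{(i)}(t)\quad\text{for all } t\geq 0.
\end{equation}
Each of these statements implies the next one. Hironaka (\cite{Hironaka}) asked about $(L_1)$.
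The strongest statement, $(L_0)$, says when $d=0$ that no power of $\mf n$ needs fewer generators than
the same power of $\mf m$.

Lech proved $(L_0)$ in the degree $t=1$, and he proved $(L_1)$ when $F$ is a complete intersection.
B.~Herzog (\cite{Herzog1,Herzog2}) approached the problem through the deformations of $F$. He obtained $(L_1)$ for
unobstructed fibers, and $(L_0)$ for fibers which force the map $\gr_{\mf m}(R)\to\gr_{\mf n}(S)$ to be flat.
The latter condition already fails for $F=k[y]/(y^2)$. Richter (\cite{Richter}) obtained $(L_{v+1})$ for Artinian fibers of
embedding dimension $v$ whose tangent cone is defined by quadratic monomials. Some of these results carry
assumptions on coefficient fields. After work of Ma (\cite{Ma1,Ma2}), a proof of the inequality of multiplicities
has appeared in \cite{OpenAI}. That inequality compares leading coefficients, and gives no information in a fixed degree.

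In this paper we prove $(L_0)$ in two cases: when the embedding codimension $c=\edim F-d$ of the fiber is at
most two, and when $F$ is a \emph{strict complete intersection}, that is, when its associated graded ring is a
complete intersection. The first case covers all flat algebras generated by two elements, and the second covers
torsors under finite group schemes. There are no assumptions on $R$, on the characteristic, or on the residue fields.
The essential case is $d=0$, since for $d>0$ the inequality of Bennett and Singh recalled below absorbs one sum transform.

We also show that $(L_0)$ holds for every flat local homomorphism up to an explicit factor that depends only on $c$.
For $c=3$ the factor is $2$. We do not settle the general problem: in particular, we prove neither $(L_1)$ for
all fibers nor $(L_0)$ for all complete intersections.

Our method is to pass from $\mf mS$ to $\mf n$ by adjoining one element at a time, while following a single graded piece
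of the associated graded ring. Each step compares the kernel and the cokernel of a multiplication map, a device familiar from
the work of Lech and of Singh (\cite{Singh}). Splitting a relation into its factors also goes back to Lech, who used it
in degree one for independent elements. To treat relations that do not factor, we take their roots in a ring of matrices.
This is the construction of linear maximal Cohen--Macaulay modules due to Backelin, J.~Herzog, and Ulrich
(\cite{BackelinHerzog,HUB}), and an appendix gives the version of it that we use. Hanes (\cite{Hanes}) and Ma (\cite{Ma2})
applied such modules, over the base ring, to the multiplicity problem. Here they are built from the equations of the fiber.

\medskip

\section{Main Results}

\medskip

All rings are commutative and Noetherian, except for rings of matrices.

\begin{definition}
Let $(S,\mf n)$ be a local ring, $A$ a module-finite $S$-algebra, $E$ a finite $A$-module, and $\mf a$ an ideal of $A$
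such that $A/\mf a$ has finite length. For $t\geq 0$ we set
\[
h_t(\mf a,E)=\length_S(\mf a^tE/\mf a^{t+1}E).
\]
The unit ideal is allowed, and $h_t(A,E)=0$. For a finite $S$-module $E$ we write $H_E(t)=h_t(\mf n,E)$.
\end{definition}

\begin{definition}
Let $\gamma_0=\gamma_1=1$, $\gamma_2=2$, and $\gamma_v=4\,v!\,\gamma_{v-1}$ for $v\geq 3$.
\end{definition}

\begin{remark}\label{known}
We will use the following two published results.
\begin{enumerate}
\item[(a)] (Lech, \cite[Theorem~3]{Lech1}.) If $Q$ is a regular local ring of dimension $r$ and $J$ is a proper ideal of finite colength,
then its multiplicity satisfies $e(J)\leq r!\,\length(Q/J)$. Hence, if the residue field is infinite, $J$ contains an ideal
generated by $r$ elements whose colength is at most $r!\,\length(Q/J)$, namely a minimal reduction of $J$.
The last statement is trivially true for $J=Q$ as well.
\item[(b)] (Bennett and Singh, \cite{Bennett,Singh}; see also \cite[\S 30]{HIO}.) If $S$ is a complete local ring and $\mf p$ is a prime ideal with
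$\dim S/\mf p=d$, then $H^{(d)}_{S_{\mf p}}(t)\leq H_S(t)$ for all $t$.
\end{enumerate}
The second result is needed only for fibers of positive dimension.
\end{remark}

\begin{lemma}\label{adjoin}
Let $(S,\mf n)$ be a local ring, $A$ a module-finite $S$-algebra, $E$ a finite $A$-module, and $\mf a$ an ideal of finite colength in $A$.
Fix $t\geq 0$ and put $G=\mf a^tE/\mf a^{t+1}E$.
\begin{enumerate}
\item For every $y\in A$ we have $\length_S(G/yG)\leq h_t(\mf a+(y),E)$.
\item If $y_1,\ldots,y_r\in A$ and $y_1\cdots y_r\in\mf a$, then
\[
h_t(\mf a,E)\leq\sum_{i=1}^r h_t(\mf a+(y_i),E).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\mf b=\mf a+(y)$ and $L=\mf b^tE/\mf a^{t+1}E$. This module has finite length and contains $G$.
Since $\mf b^{t+1}=\mf a^{t+1}+y\mf b^t$, we have $L/yL=\mf b^tE/\mf b^{t+1}E$.
The kernel and the cokernel of an endomorphism of a module of finite length have equal lengths, so
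\[
\length_S(G/yG)=\length_S(0:_Gy)\leq\length_S(0:_Ly)=\length_S(L/yL)=h_t(\mf b,E).
\]

For the second claim, consider the filtration
\[
G\supseteq y_1G\supseteq y_1y_2G\supseteq\ldots\supseteq y_1\cdots y_rG=0.\]
Its $i$th factor is a homomorphic image of $G/y_iG$, and we apply the first claim to each factor.
\end{proof}

The next theorem does not involve flatness. Its second part is a degree-by-degree analogue of Remark~\ref{known}(a).

\begin{theorem}\label{compare}
Let $(S,\mf n)$ be a local ring, $\mf a$ an ideal of finite colength, and $E$ a finite $S$-module.
\begin{enumerate}
\item Suppose that $S/\mf a$ is a homomorphic image of an Artinian local ring $C$, which is either a strict complete intersection
or a complete intersection of embedding dimension at most two. Then for all $t$
\[
h_t(\mf a,E)\leq\length(C)\,H_E(t).
\]
\item If $\mf a$ is proper and $\edim S/\mf a\leq v$, then for all $t$
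\[
h_t(\mf a,E)\leq\gamma_v\,\length(S/\mf a)\,H_E(t).
\]
\end{enumerate}
\end{theorem}
\begin{proof}
We fix $t$, and for an ideal $\mf c$ of $S$ we abbreviate $h_t(\mf c,E)$ to $h(\mf c)$. We may assume that $\mf a$ is proper.
If $C$ is a field, then $\mf a=\mf n$ and (1) is an equality, so we exclude this case too.

First suppose that $C$ is a strict complete intersection. Choose minimal generators $x_1,\ldots,x_v$ of its maximal ideal $\mf m_C$,
and write the associated graded ring as $k[X_1,\ldots,X_v]/(\varphi_1,\ldots,\varphi_v)$, where $k=S/\mf n$ and $\varphi_i$ is a form of degree $d_i$.
Then $\length(C)=d_1\cdots d_v$. Any form of degree $d_i$ over $C$ that lifts $\varphi_i$ takes a value in $\mf m_C^{d_i+1}$ at $(x_1,\ldots,x_v)$.
After changing its coefficients by elements of $\mf m_C$, this value is zero. We map these forms and the $x_j$ to $S/\mf a$ and lift them to $S$.
This gives elements $y_1,\ldots,y_v\in\mf n$ and forms $\Phi_i\in S[X_1,\ldots,X_v]$ of degree $d_i$ such that
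\[
\mf n=\mf a+(y_1,\ldots,y_v),\qquad \Phi_i(y_1,\ldots,y_v)\in\mf a,\qquad \Phi_i\equiv\varphi_i \pmod{\mf n}.
\]
By Proposition~\ref{roots}, for some $N\geq 1$ there are commuting $N\times N$ matrices $w_1,\ldots,w_v$ over $S$ with
\[
w_i^{d_i}=\Phi_i(y_1,\ldots,y_v)\Id\qquad\text{and}\qquad\sum_i w_iS^N=(y_1,\ldots,y_v)S^N.
\]
The ring $A=S[w_1,\ldots,w_v]$ is a commutative module-finite $S$-algebra, and it acts on $E^N=S^N\otimes_SE$.
Let $\mf b=\mf aA+(w_1,\ldots,w_v)$. Then $\mf bS^N=\mf nS^N$, so $\mf bE^N=\mf nE^N$. Since the actions of $\mf b$ and $\mf n$ commute, it follows
that $\mf b^jE^N=\mf n^jE^N$ for all $j$. Because $w_i^{d_i}\in\mf aA$, Lemma~\ref{adjoin}(2) allows us to adjoin the $w_i$
in turn, the $i$th one at the cost of a factor $d_i$. Hence
\[
N\,h(\mf a)=h_t(\mf aA,E^N)\leq d_1\cdots d_v\,h_t(\mf b,E^N)=\length(C)\,N\,H_E(t),
\]
and we divide by $N$.

Next suppose that $C=Q/(f,g)$, where $Q$ is a two-dimensional regular local ring with maximal ideal $(x,z)$. We use induction on $\length(C)$.
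We claim that $(f,g)=(p_1p_2,q)$ for some nonunits $p_1,p_2,q$. Since $Q/(x)$ is a discrete valuation ring, we may assume that $g$ divides $f$ modulo $x$.
So we may replace $f$ by an element of the form $xp$. If $p$ is not a unit, the claim holds. Otherwise $(f,g)=(x,g)=(z^{\length(C)},x)$,
and the claim holds because $\length(C)\geq 2$.

As $p_1$ and $p_2$ are nonzerodivisors on $Q/(q)$, we have
\[
\length(C)=\length(Q/(p_1,q))+\length(Q/(p_2,q)),
\]
and both terms are positive. Lift the image of $p_i$ in $S/\mf a$ to $u_i\in S$. Then $u_1u_2\in\mf a$, and $S/(\mf a+(u_i))$ is a homomorphic image of
$Q/(p_i,q)$. By Lemma~\ref{adjoin}(2) and the induction hypothesis,
\[
h(\mf a)\leq h(\mf a+(u_1))+h(\mf a+(u_2))\leq\length(C)\,H_E(t).
\]
This proves (1).

For (2), we extend scalars to $S[X]_{\mf nS[X]}$ and so assume that the residue field is infinite. We use induction on $v$.
If $v\leq 1$, we apply (1) with $C=S/\mf a$. If $v=2$, then $S/\mf a$ is a quotient of a two-dimensional regular local ring, and by Remark~\ref{known}(a)
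we can apply (1) with a ring $C$ of length at most $2\length(S/\mf a)$.

Let $v\geq 3$ and put $b=(v-1)!$. Choose $x\in\mf n$ such that $S/(\mf a+(x))$ has embedding dimension at most $v-1$, and write this ring as a quotient
of a regular local ring $Q$ of dimension $v-1$. For $j\geq 0$ let
\[
\lambda_j=\length\big(S/((\mf a:x^j)+(x))\big).
\]
This is the length of the $j$th factor in the $x$-adic filtration of $S/\mf a$. Thus $\sum_j\lambda_j=\length(S/\mf a)$.

We construct ideals $\mf a=\mf a_0\subseteq\mf a_1\subseteq\ldots$, and write $a_i=\length(S/(\mf a_i+(x)))$. Suppose that $\mf a_i$ has been constructed
and is proper, so that $a_i\geq 1$. Let $j_i$ be the least integer $j$ such that $\lambda_j\leq a_i/(2b)$. Apply Remark~\ref{known}(a) to the ideal of $Q$
that corresponds to $(\mf a:x^{j_i})+(x)$. It gives elements $f_1,\ldots,f_{v-1}\in(\mf a:x^{j_i})$ such that
\[
\length\big(S/(\mf a+(x,f_1,\ldots,f_{v-1}))\big)\leq b\lambda_{j_i}\leq a_i/2.
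\]
We set $\mf a_{i+1}=\mf a_i+(f_1,\ldots,f_{v-1})$. Then $a_{i+1}\leq a_i/2$, so the construction ends with the unit ideal.

If $\mf c$ is any ideal containing $\mf a_i$, then $x^{j_i}f_s\in\mf c$ for every $s$. By Lemma~\ref{adjoin}(2) and the induction hypothesis,
\[
h(\mf c)\leq j_i\,h(\mf c+(x))+h(\mf c+(f_s))\leq j_i\gamma_{v-1}a_iH_E(t)+h(\mf c+(f_s)).
\]
Using this $v-1$ times to pass from $\mf a_i$ to $\mf a_{i+1}$, and then summing over $i$, we obtain
\[
h(\mf a)\leq(v-1)\gamma_{v-1}H_E(t)\sum_i j_ia_i.
\]
If $0\leq j<j_i$, then $a_i<2b\lambda_j$. Since each $a_i$ is at most half of its predecessor, those that are less than $2b\lambda_j$ add up to at most
$4b\lambda_j$. Therefore
\[
\sum_i j_ia_i=\sum_{j\geq 0}\ \sum_{i:\,j_i>j}a_i\leq 4b\sum_{j\geq 0}\lambda_j=4b\,\length(S/\mf a).
\]
It remains to note that $4(v-1)b\,\gamma_{v-1}\leq\gamma_v$.
\end{proof}

For a flat extension, the first element can be adjoined without any loss, whatever the fiber is.

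\begin{proposition}\label{artinian}
Let $(R,\mf m)\to(S,\mf n)$ be a flat local homomorphism with Artinian closed fiber $F$, let $M$ be a finite $R$-module, and let $E=M\otimes_RS$.
\begin{enumerate}
\item Suppose that for some $y\in\mf n$, possibly zero, the ring $F/yF$ is a strict complete intersection or a complete intersection of embedding dimension at most two.
Then $H_M(t)\leq H_E(t)$ for all $t$.
\item If $c\geq 1$ and $\edim F\leq c$, then $H_M(t)\leq\gamma_{c-1}H_E(t)$ for all $t$.
\end{enumerate}
\end{proposition}
\begin{proof}
By flatness, $\mf m^tE/\mf m^{t+1}E\cong(\mf m^tM/\mf m^{t+1}M)\otimes_RS$ is a free $F$-module of rank $H_M(t)$. So Lemma~\ref{adjoin}(1) shows that
for every $y\in\mf n$
\[
\length(F/yF)\,H_M(t)\leq h_t(\mf mS+(y),E).
\]
In the first case, Theorem~\ref{compare}(1) with $C=F/yF$ bounds the right side by $\length(F/yF)H_E(t)$. In the second case, we choose $y$ such that
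$\edim F/yF\leq c-1$, and Theorem~\ref{compare}(2) bounds the right side by $\gamma_{c-1}\length(F/yF)H_E(t)$. In both cases we cancel $\length(F/yF)$.
\end{proof}

\begin{theorem}\label{main}
Let $(R,\mf m)\to(S,\mf n)$ be a flat local homomorphism with closed fiber $F$. Put $d=\dim F$ and $c=\edim F-d$.
If $c\leq 2$, or if $F$ is a strict complete intersection, then
\[
H_R^{(d)}(t)\leq H_S(t)\quad\text{for all }t\geq 0.
\]

Furthermore, for an arbitrary fiber with $c\geq 3$ we have $H_R^{(d)}(t)\leq\gamma_{c-1}H_S(t)$ for all $t\geq 0$.
\end{theorem}
\begin{proof}
We replace $S$ by the completion of $S[X]_{\mf nS[X]}$. This preserves flatness over $R$, and changes the associated graded rings of $S$ and $F$
only by a field extension. So we may assume that $S$ is complete and has infinite residue field.

Suppose that $F$ is a strict complete intersection. Its associated graded ring $\gr(F)$ is Cohen--Macaulay of dimension $d$, so we can choose
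$y_1,\ldots,y_d\in\mf n$ whose classes in degree one form a regular sequence on $\gr(F)$. Then $y_1,\ldots,y_d$ is a regular sequence on $F$, and the associated graded
ring of $F'=F/(y_1,\ldots,y_d)F$ is the quotient of $\gr(F)$ by these classes. Thus $F'$ is an Artinian strict complete intersection.

Let $R'$ be the localization of $R[Y_1,\ldots,Y_d]$ at $(\mf m,Y_1,\ldots,Y_d)$, and map it to $S$ by $Y_i\mapsto y_i$.
The map $R'/\mf mR'\to F$ is flat, because it sends a regular system of parameters to a regular sequence. As $S$ is flat over $R$,
the fiberwise criterion (\cite[Tag 00MP]{Stacks}) shows that $S$ is flat over $R'$. The closed fiber is $F'$, and $H_{R'}=H_R^{(d)}$.
Now Proposition~\ref{artinian}(1) with $y=0$ gives the claim.

For an arbitrary fiber, choose a prime ideal $\mf p\supseteq\mf mS$ with $\dim S/\mf p=d$. The map $R\to S_{\mf p}$ is flat and local, and its closed fiber
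$F_{\mf p}$ is Artinian. Write $F$ as a quotient of a regular local ring $Q$ of dimension $d+c$. The prime of $Q$ corresponding to $\mf p$
has height $c$, so $\edim F_{\mf p}\leq c$. Put $\gamma=1$ if $c\leq 2$, and $\gamma=\gamma_{c-1}$ otherwise. By Proposition~\ref{artinian}(2),
$H_R(t)\leq\gamma H_{S_{\mf p}}(t)$ for all $t$. Taking the $d$th sum transform and using Remark~\ref{known}(b), we get
\[
H_R^{(d)}(t)\leq\gamma H^{(d)}_{S_{\mf p}}(t)\leq\gamma H_S(t).\qedhere
\]
\end{proof}

\begin{remark}
It is natural to try to prove the theorem by deforming $F$ to a set of reduced points. However, the individual values of the Hilbert function, unlike
their sums, are not upper semicontinuous in flat families. For example, the algebras
\[
k[x,y]/(x^2-sy,\ xy,\ y^2),\qquad s\in k,
\]
all have length three. Their Hilbert function is $(1,1,1)$ for $s\neq 0$ and $(1,2,0)$ for $s=0$.
Semicontinuity can therefore lead to $(L_1)$, but it does not lead directly to $(L_0)$.
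\end{remark}

\begin{remark}
The factor $\gamma_v$ cannot be omitted from Theorem~\ref{compare}(2). Let $S=E$ be regular of dimension $v\geq 1$ and let $\mf a=\mf n^a$.
As $t\to\infty$, the quotient $h_t(\mf a,E)/H_E(t)$ tends to $a^v$, while $\length(S/\mf a)=\binom{a+v-1}{v}$. Thus any valid factor is at least $v!$.
In particular $\gamma_2=2$ is optimal, and removing the factor $2$ from Theorem~\ref{main} for $c=3$ would require a further use of flatness.
\end{remark}

Proposition~\ref{artinian}(1) also applies to fibers of any embedding dimension that are far from being complete intersections.

\begin{corollary}
Let $(B,\mf q)$ be a one-dimensional strict complete intersection whose associated graded ring is defined by a regular sequence of forms of degrees $d_1,\ldots,d_r$,
and put $s=\sum_i(d_i-1)$. Let $R\to S$ be a flat local homomorphism whose closed fiber is isomorphic to $B/\mf b$, where $\mf b$ is any $\mf q$-primary ideal
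contained in $\mf q^{s+1}$. Then $H_R(t)\leq H_S(t)$ for all $t$.
\end{corollary}
\begin{proof}
After passing to $S[X]_{\mf nS[X]}$ and $B[X]_{\mf qB[X]}$, we can choose $y\in\mf q$ whose class in degree one is a nonzerodivisor on $\gr_{\mf q}(B)$.
Then $B/yB$ is an Artinian strict complete intersection, and its associated graded ring vanishes in degrees greater than $s$.
Hence $\mf b\subseteq\mf q^{s+1}\subseteq yB$. So the closed fiber modulo $y$ is $B/yB$, and Proposition~\ref{artinian}(1) applies.
\end{proof}

\begin{corollary}
Let $k$ be an algebraically closed field, $G$ a finite group scheme over $k$, and $X\to Y$ a $G$-torsor, where $Y$ is of finite type over $k$.
If $x\in X$ is a closed point with image $y$, then $H_{\mathcal O_{Y,y}}(t)\leq H_{\mathcal O_{X,x}}(t)$ for all $t$.
\end{corollary}
\begin{proof}
The morphism is flat, and its fiber over $y$ is isomorphic to $G$. The local rings of $G$ are equal to $k$ in characteristic zero, and have the form
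\[
k[X_1,\ldots,X_v]/(X_1^{p^{a_1}},\ldots,X_v^{p^{a_v}})
\]
in characteristic $p$ (\cite[11.4 and 14.4]{Waterhouse}). These are strict complete intersections.
\end{proof}

\appendix
\counterwithin{theorem}{section}
\setcounter{theorem}{0}

\section{Matrix roots of forms.}

The results of this appendix are essentially those of \cite{BackelinHerzog,HUB}. We give proofs because we use them over an arbitrary local ring,
and because we need the matrices to commute. A \emph{linear matrix} over $S[X]=S[X_1,\ldots,X_v]$ is a square matrix of positive size whose entries are linear forms.

\begin{lemma}\label{oneform}
Let $S$ be a ring and $\Phi\in S[X]$ a form of degree $d\geq 1$. Then there is a linear matrix $W$ such that $W^d=\Phi\Id$.
\end{lemma}
\begin{proof}
Let $\zeta\in\mathbb C$ be a primitive $d$th root of unity and let $\Lambda=S\otimes_{\mathbb Z}\mathbb Z[\zeta]$.
Since $\Lambda$ is a finite free $S$-module, restriction of scalars turns a solution over $\Lambda[X]$ into a solution over $S[X]$.
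So we work over $\Lambda$.

If $\Phi=aX_{i_1}\cdots X_{i_d}$, we take the permutation matrix of a $d$-cycle and replace its nonzero entries by $aX_{i_1},X_{i_2},\ldots,X_{i_d}$.
It remains to treat a sum $\Phi'+\Phi''$, given linear matrices with $(W')^d=\Phi'\Id$ and $(W'')^d=\Phi''\Id$.

On a free module with basis $e_j$, $j\in\mathbb Z/d\mathbb Z$, define $Pe_j=e_{j+1}$ and $De_j=\zeta^je_j$. Then $P^d=D^d=\Id$ and $DP=\zeta PD$.
The linear matrices
\[
\alpha=W'\otimes\Id\otimes P\qquad\text{and}\qquad\beta=\Id\otimes W''\otimes D
\]
satisfy $\beta\alpha=\zeta\alpha\beta$. Hence the coefficient of $\alpha^j\beta^{d-j}$ in the expansion of $(\alpha+\beta)^d$ is the Gaussian binomial coefficient
$\binom{d}{j}_\zeta$, which is zero in $\mathbb Z[\zeta]$ for $0<j<d$. Thus
\[
(\alpha+\beta)^d=\alpha^d+\beta^d=(\Phi'+\Phi'')\Id.\qedhere
\]
\end{proof}

\begin{proposition}\label{roots}
Let $(S,\mf n,k)$ be a local ring, and let $\Phi_1,\ldots,\Phi_v\in S[X_1,\ldots,X_v]$ be forms of positive degrees $d_1,\ldots,d_v$ whose images in $k[X]$ form a
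regular sequence. For any $y_1,\ldots,y_v\in S$ there are an integer $N\geq 1$ and commuting $N\times N$ matrices $w_1,\ldots,w_v$ over $S$ such that
\[
w_i^{d_i}=\Phi_i(y_1,\ldots,y_v)\Id\qquad\text{and}\qquad\sum_{i=1}^v w_iS^N=(y_1,\ldots,y_v)S^N.
\]
\end{proposition}
\begin{proof}
Apply Lemma~\ref{oneform} to each $\Phi_i$, and let the resulting matrices act on different factors of a tensor product.
We obtain commuting linear matrices $W_1,\ldots,W_v$ of a common size $N$ such that $W_i^{d_i}=\Phi_i\Id$.

Let $U=S[X]^N$ with its usual grading. We make $\overline U=k[X]^N$ a graded module over a polynomial ring $k[T_1,\ldots,T_v]$ by letting $T_i$ act as $W_i$.
The elements $T_1^{d_1},\ldots,T_v^{d_v}$ form a regular sequence on $\overline U$, and the quotient by them has finite dimension over $k$.
So $\overline U$ is a finite graded $k[T]$-module of depth $v$, and therefore it is free. Its Hilbert series is $N/(1-z)^v$, so its basis lies in degree zero.
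In particular, $\overline U_1=\sum_iW_i\overline U_0$. By Nakayama's lemma, $U_1=\sum_iW_iU_0$.

Now substitute $y_j$ for $X_j$ and put $w_i=W_i(y_1,\ldots,y_v)$. The image of $U_1$ in $S^N$ is $(y_1,\ldots,y_v)S^N$, and the image of $W_iU_0$ is $w_iS^N$.
\end{proof}

\end{document}
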